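\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}

\title{Noise Stable Partitions with Unequal Measures:\\ Shape and Exact Dimension at High Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Which partition of Gaussian space into $k$ parts of measures $\mu_1,\dots,\mu_k$ is the most noise stable? For $k\ge3$ and unequal measures, the natural candidate is known to fail. We identify the optimal shape in the high noise limit, for all $k$ and all $\mu$. It is the unique polyhedral partition that is generated by its own first moments and satisfies an eigenvalue inequality.

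When that inequality has no excess tight directions, the same partition gives the exact number of dimensions needed to attain the optimum, at every sufficiently small correlation. This number is $k-1$ for nearly equal measures. On the other hand, for every $k\ge3$ there is an open set of measures for which it is $2$.
\end{abstract}

\section{Introduction}

\paragraph{Noise stability of partitions.}
Let $X,Y$ be standard Gaussian vectors in $\R^n$ with correlation $\rho\in(0,1)$. The noise stability of a partition $f:\R^n\to[k]$ is
\[
\Stab_\rho(f)=\Pr[f(X)=f(Y)].
\]
Extremal problems for this quantity underlie results in hardness of approximation and in voting theory \cite{KKMO,IM}.

Fix a probability vector $\mu$ with $k\ge2$ positive entries. Let $\alpha_n(\mu,\rho)$ be the supremum of $\Stab_\rho$ over partitions of $\R^n$ whose parts have Gaussian measures $\mu$, and put $\alpha=\sup_n\alpha_n$. For $k=2$, Borell \cite{Bor} proved that a halfspace attains $\alpha$.

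\paragraph{Three or more parts.}
Standard simplex partitions, suitably translated, minimize Gaussian perimeter for every $\mu$ \cite{MN}. For equal measures they also maximize noise stability when $k=3$ and $\rho\le2/5$ \cite{Hei}, and for every $k$ when $\rho$ is small \cite{Lu}. They fail to do so when $\rho$ is fixed and $k$ is very large \cite{Lu}.

For unequal measures, Heilman, Mossel and Neeman \cite{HMN} showed that they are never optimal. That argument does not say what should replace them.

\paragraph{How many dimensions?}
De, Mossel and Neeman \cite{DMN} gave a computable dimension in which $\alpha$ is attained up to $\epsilon$, and Ghazi, Kamath and Raghavendra \cite{GKR} improved the bound. The paper \cite{DMN} asked whether some finite dimension attains $\alpha$ exactly. Heilman and Tarter \cite{HT} proved that $k-1$ dimensions suffice. We may therefore define
\[
n_0(\mu,\rho)=\min\{n\ge1:\alpha_n(\mu,\rho)=\alpha(\mu,\rho)\}\le k-1 .
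\]
For equal measures and very large $k$, Lu \cite{Lu} found a range of correlations in which the optimizer uses only $k-2$ dimensions.

\paragraph{Arbitrary measures at high noise.}
We attach to each $\mu$ a canonical polyhedral partition $\Lambda_\mu$, obtained from a concave maximization problem in $O(k^2)$ variables. All nearly optimal partitions converge to $\Lambda_\mu$ as $\rho\to0$. A $k\times k$ matrix associated with $\Lambda_\mu$ then controls $n_0(\mu,\rho)$ for each small fixed $\rho$.

These results concern small $\rho$ only, and our threshold on $\rho$ is not explicit. They do not settle the equal-measure conjecture for three parts at all correlations, or the negative-correlation conjecture behind Max-$k$-Cut. They also leave the following open.

\begin{question}
For fixed $\mu$, is $n_0(\mu,\rho)=k-1$ when $\rho$ is close enough to $1$?
\end{question}

\section{Main theorems and overview of proof technique}

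Write $\gamma$ for the standard Gaussian measure and $\gamma^+$ for Gaussian surface measure. Let $\mathbf e_i$ be the coordinate vectors of $\R^k$, and put $\mathbf e_{ij}=\mathbf e_i-\mathbf e_j$.

\begin{definition}
Take distinct \emph{sites} $v_1,\dots,v_k\in\R^n$ and \emph{offsets} $a\in\R^k$, and define the \emph{scores} $s_i(x)=\inr{v_i}{x}-a_i$. If all the cells $A_i=\{s_i=\max_js_j\}$ have positive measure, they form a \emph{Laguerre partition}. Its interfaces, conductances and Laplacian are
\[
\Sigma_{ij}=A_i\cap A_j,\qquad
w_{ij}=\frac{\gamma^+(\Sigma_{ij})}{|v_i-v_j|},\qquad
L=\sum_{i<j}w_{ij}\,\mathbf e_{ij}\mathbf e_{ij}^T .
\]
The partition is \emph{extremal} if
\[
v_i=\int_{A_i}x\,d\gamma\quad\text{for all }i,\qquad\text{and}\qquad L\preceq I .
\]
\end{definition}

We identify $i\in[k]$ with $\mathbf e_i$, so a partition takes values in the probability simplex $\Delta_k$. A \emph{copy} of a partition is obtained by adding or removing unused coordinates and applying orthogonal maps. Put $\W^1[f]=\sum_i|\E[f_i(x)\,x]|^2$.

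\begin{theorem}\label{thm:moment}
For every $\mu$ there is an extremal partition $\Lambda_\mu$ with measures $\mu$, unique up to taking copies. Every $f:\R^n\to\Delta_k$ with $\E f=\mu$ satisfies
\[
\W^1[f]\le\W^1[\Lambda_\mu],
\]
with equality only if $f$ is a copy of $\Lambda_\mu$ almost everywhere.
\end{theorem}

Let $d(\mu)$ be the dimension spanned by the sites of $\Lambda_\mu$. Let $m(\mu)$ be the multiplicity of $1$ as an eigenvalue of its Laplacian. Identity \eqref{eq:div} below gives $1\le d(\mu)\le m(\mu)\le k-1$.

\begin{theorem}\label{thm:main}
Fix $k$ and $\mu$.
\begin{enumerate}
\item As $\rho\to0$, we have $\alpha(\mu,\rho)=\Stab_\rho(\Lambda_\mu)+o(\rho^2)$.
\item Let $f_\rho$ be partitions with measures $\mu$, in arbitrary dimensions, such that $\Stab_\rho(f_\rho)\ge\alpha(\mu,\rho)-o(\rho)$. After adding unused coordinates if necessary, $f_\rho$ agrees with a copy of $\Lambda_\mu$ outside a set of measure $o(1)$.
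\item There is $\rho_0(\mu)>0$ such that, for all $0<\rho\le\rho_0(\mu)$,
\[
d(\mu)\le n_0(\mu,\rho)\le m(\mu).
\]
\end{enumerate}
\end{theorem}

Item 3 has no error term. When $d(\mu)=m(\mu)$, it determines $n_0$ exactly.

\paragraph{Proof sketch.}
There are three steps.

\paragraph{From partitions to a concave program.}
At small $\rho$, the leading nonconstant term of the stability is $\rho\W^1$. Khot and Naor \cite{KN} studied $\W^1$ without constraints on the measures, and observed that a maximizer is generated by its own first moments. This condition alone has many solutions.

To single out the maximizer we use the concavity of the optimal assignment value in the Gram matrix of the sites. This concavity is due to Wang \cite{Wang}, who proved it on the sphere. Lemma~\ref{lem:concave} is his argument adapted to Gaussian space. It makes $L\preceq I$ a certificate of global optimality.

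\paragraph{Uniqueness.}
The maximizing Gram matrix may be singular, and some cells may not touch. Concavity then shows only that the distances between adjacent sites are determined. We show that a deformation preserving these distances would produce a vector $q$ with $Lq=2q$. The inequality $L\preceq I$ forces $q=0$, and this makes the deformation trivial.

\paragraph{From the limit to an exact dimension.}
Convergence to $\Lambda_\mu$ does not prevent an optimizer from depending weakly on further coordinates. Following \cite{HT}, we test optimality with infinitesimal translations. We show that each coordinate on which the optimizer depends, however weakly, forces an eigenvalue of its Laplacian to be at least $1-o(1)$.

The difficulty is that this Laplacian could receive a large contribution from regions of tiny measure. A second use of optimality excludes this, so the Laplacian converges to that of $\Lambda_\mu$.

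\section{Applications}

Suppose that a Laguerre partition has all conductances equal to $w$. Translate its sites to have sum zero. By \eqref{eq:div}, its first moments are $kw\,v_i$. Multiplying all scores by $kw$ changes the conductances to $1/k$, so the partition is extremal, with $d=m=k-1$. Conversely, $d(\mu)=k-1$ forces all conductances of $\Lambda_\mu$ to equal $1/k$.

In particular, for equal measures $\Lambda_\mu$ is the standard simplex partition.

\subsection{Three parts}

For three parts, a balance law replaces the $120^\circ$ rule of the perimeter problem.

\begin{corollary}\label{cor:three}
For $k=3$ and every $\mu$, we have $d(\mu)=m(\mu)=2$. The partition $\Lambda_\mu$ consists of three planar sectors with a common apex and angles less than $\pi$. Among such partitions with measures $\mu$, it is characterized by
\[
\ell_1u_1+\ell_2u_2+\ell_3u_3=0,
\]
where $u_r$ are the unit directions of the boundary rays and $\ell_r$ are their Gaussian lengths.
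\end{corollary}

\begin{proof}
Suppose $d=1$, and write the sites as $-A<A-B<B$. The first-moment condition gives conductances $A/(2A-B)$ and $B/(2B-A)$, both greater than $1/2$. Their sum is a diagonal entry of $L$, which contradicts $L\preceq I$. Hence $d=2$, and the conductances are equal.

The vectors $v_1-v_2$, $v_2-v_3$, $v_3-v_1$ sum to zero and are normal to the rays. After a rotation through $90^\circ$, equality of the conductances is therefore equivalent to the displayed identity.
\end{proof}

\subsection{Standard simplices lose at first order}

At high noise, the theorem of \cite{HMN} has the following quantitative form.

\begin{corollary}
Let $k\ge3$, let $\mu$ be non-uniform, and let $f$ be the translated standard simplex partition with measures $\mu$. Then $\alpha(\mu,\rho)-\Stab_\rho(f)=c\rho+O(\rho^2)$ for some $c=c(\mu)>0$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:moment} and \ref{thm:main}, it suffices to show that $f$ is not a copy of $\Lambda_\mu$. Write $f(x)=\arg\max_i(x_i-a_i)$ on $\R^k$.

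If $f$ were extremal, each $v_i-v_j$ would be a multiple of $\mathbf e_{ij}$. Summing around triangles shows that the multiples agree. Then $d=k-1$, so all interfaces have the same Gaussian area. Let $\varphi$ and $\Phi$ be the normal density and distribution function, and put $r=\varphi/\Phi$. The area of $\Sigma_{il}$ is proportional to
\[
\int r(t+a_i)\,r(t+a_l)\prod_j\Phi(t+a_j)\,dt .
\]
Since $r$ is strictly decreasing, comparing $\Sigma_{il}$ with $\Sigma_{jl}$ gives $a_i=a_j$. Thus $\mu$ is uniform.
\end{proof}

\subsection{Many parts in few dimensions}

\begin{theorem}\label{thm:examples}
Let $k\ge4$ and $j\in\{2,k-2,k-1\}$. There is a nonempty open set of measures $\mu$ such that $n_0(\mu,\rho)=j$ for all $0<\rho\le\rho_0(\mu)$.
\end{theorem}

The proof is in Appendix~\ref{app:examples}. The low-dimensional examples place small bounded cells where all other scores are low. Lu \cite{Lu} uses a cell of this kind for equal measures and large $k$.

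\subsection{Non-interactive correlation distillation}

Suppose that two players receive independent pairs of $\rho$-correlated Gaussians. Each must output a label with law $\mu$, and they wish to agree as often as possible. By Cauchy--Schwarz, they gain nothing by using different rules. So $n_0(\mu,\rho)$ is the number of samples after which further samples are useless. Theorem~\ref{thm:examples} shows that two samples can be exactly optimal for arbitrarily large alphabets.

\section{Preliminaries}

Expectations are with respect to $\gamma$. Let $H\subset\R^k$ be the subspace of vectors with coordinate sum zero. We regard operators on $H$ as $k\times k$ matrices that vanish on $H^\perp$. Matrices carry the Frobenius inner product and norm.

Let $\mathcal F_n$ be the set of $f:\R^n\to\Delta_k$ with $\E f=\mu$. Put $Z(f)=\E[f(x)x^T]$. This matrix maps $\R^n$ into $H$, and $\W^1[f]=|Z(f)|^2$.

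\subsubsection*{The Ornstein--Uhlenbeck operator}

The operator $T_\rho f(x)=\E[f(Y)\mid X=x]$ multiplies the Hermite component of degree $j$ by $\rho^j$. Let $\W^j[f]$ be the squared norm of that component. For $f\in\mathcal F_n$,
\begin{equation}\label{eq:hermite}
\Stab_\rho(f):=\E\inr{f}{T_\rho f}=|\mu|^2+\sum_{j\ge1}\rho^j\W^j[f],
\qquad \sum_j\W^j[f]\le1 .
\end{equation}
Since $T_\rho$ is compact, $\Stab_\rho$ is weakly continuous on the weakly compact set $\mathcal F_n$. Since $\gamma$ has no atoms, the partitions in $\mathcal F_n$ are weakly dense in it. Hence $\alpha_n=\max_{\mathcal F_n}\Stab_\rho$.

\subsubsection*{Laguerre partitions}

Let $V$ be the matrix whose rows are the sites. For a Laguerre partition $f$, the divergence theorem gives $\int_{A_i}x\,d\gamma=\sum_jw_{ij}(v_i-v_j)$, that is,
\begin{equation}\label{eq:div}
Z(f)=LV .
\end{equation}
The graph $\{ij:w_{ij}>0\}$ is connected, so $L$ is positive definite on $H$.

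\begin{lemma}\label{lem:ties}
In a Laguerre partition, at almost every point of the hyperplane $\{s_i=s_j\}$ no third score equals $s_i$. The measures and conductances are continuous in $(V,a)$.
\end{lemma}

\begin{proof}
If the first claim fails, then $s_l-s_i=\lambda(s_j-s_i)$ for some third index $l$. Distinctness of the sites gives $\lambda\ne0,1$. One of the three scores is then a strict convex combination of the other two, and its cell is null, a contradiction.

The conductance $w_{ij}$ is the density of $s_i-s_j$ at zero, multiplied by $\Pr[s_i=\max_ls_l\mid s_i=s_j]$. Continuity follows by dominated convergence.
\end{proof}

\subsubsection*{The assignment value}

We recall the standard duality for semi-discrete transport \cite{AHA}. For any linear map $V:\R^n\to H$, put $G=VV^T$ and
\[
F(G,a)=\E\max_is_i,\qquad
\Val(G)=\min_{a\in H}\{F(G,a)+\inr{a}{\mu}\}.
\]
The function being minimized is at least $(\min_i\mu_i)(\max_ia_i-\min_ia_i)$. So the minimum is attained, and it is continuous in $(G,\mu)$. Also $0\le\Val(G)\le\sqrt{\tr G}$.

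For a minimizing $a$ and any $f\in\mathcal F_n$,
\begin{equation}\label{eq:regret}
\Val(G)-\inr{Z(f)}{V}=\E\Big[\max_is_i-\sum_if_is_i\Big]\ge0 .
\end{equation}

Suppose first that the sites are distinct. Then $-\nabla_aF$ is the vector of cell measures, so $a$ is a minimizer exactly when the cells have measures $\mu$. That partition is the only case of equality in \eqref{eq:regret}, and \eqref{eq:div} gives
\[
\Val(G)=\tr(LG).
\]
Connectedness of the adjacency graph shows that the minimizer $a\in H$ is unique. It is therefore continuous in $(V,\mu)$, and by Lemma~\ref{lem:ties} so is $L$.

If some sites coincide, a perturbation of $V$ and weak compactness still give an $f$ with equality in \eqref{eq:regret}.

\section{Reduction from partitions to a concave program}

This section proves Theorem~\ref{thm:moment} and all of Theorem~\ref{thm:main} except the upper bound in item 3. We begin with the Gaussian form of Wang's concavity theorem.

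\begin{lemma}\label{lem:concave}
The function $\Val$ is smooth on the positive definite operators on $H$, with gradient $L/2$. For every symmetric operator $K$ on $H$,
\[
D^2\Val(G)[K,K]\le-\sum_{i<j}w_{ij}\,
\frac{(\mathbf e_{ij}^TK\mathbf e_{ij})^2}{4|v_i-v_j|^2}.
\]
Consequently, every Laguerre partition with measures $\mu$ and sites of sum zero satisfies
\begin{equation}\label{eq:tangent}
2\Val(G')\le\tr(LG)+\tr(LG')\qquad\text{for all }G'\succeq0\text{ on }H,
\end{equation}
even when $G=VV^T$ is singular.
\end{lemma}

The proof is in Appendix~\ref{app:concave}. Define the concave function
\[
\Psi(G)=2\Val(G)-\tr G
\]
on the positive semidefinite operators on $H$. It attains its maximum. Taking $V=Z(f)$ in \eqref{eq:regret} gives
\begin{equation}\label{eq:WPsi}
\W^1[f]\le\Psi\big(Z(f)Z(f)^T\big).
\end{equation}

\subsection{Existence of an extremal partition}

\begin{lemma}\label{lem:kkt}
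A matrix $G$ maximizes $\Psi$ if and only if it is the Gram matrix of the sites of an extremal partition with measures $\mu$. In that case $\Psi(G)=\Val(G)=\tr G$.
\end{lemma}

\begin{proof}
For an extremal partition, $LV=V$, so $\Val(G)=\tr G$. Inequality \eqref{eq:tangent} and $L\preceq I$ give $\Psi(G')\le\tr G=\Psi(G)$ for all $G'$.

Conversely, let $G=VV^T$ be a maximizer, where the last column of $V$ is zero. Let $f$ give equality in \eqref{eq:regret}. By \eqref{eq:WPsi},
\[
\Psi(G)=\W^1[f]-|Z(f)-V|^2\le\Psi(G)-|Z(f)-V|^2 .
\]
Hence $Z(f)=V$ for every such $f$.

Suppose that $v_i=v_j$ with $i\ne j$. Average $f$ over the last coordinate $x_n$. Then replace $(f_i,f_j)$ by
\[
(f_i+f_j)\,(1_{\{x_n>t\}},\,1_{\{x_n\le t\}}),
\]
with $t$ chosen to preserve the means. Equality in \eqref{eq:regret} persists, but the last column of $Z(f)$ is now nonzero, a contradiction. So the sites are distinct, and $f$ is a Laguerre partition whose sites are its first moments.

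Finally, take a unit vector $\theta\in H$ and replace the last column of $V$ by $\sqrt\epsilon\,\theta$. The new Gram matrix is $G_\epsilon=G+\epsilon\theta\theta^T$. The Laplacian $L_\epsilon$ of the corresponding partition with measures $\mu$ tends to $L$. By \eqref{eq:tangent} at $G_\epsilon$ and the maximality of $G$,
\[
\epsilon\,\theta^TL_\epsilon\theta\le2\Val(G_\epsilon)-2\Val(G)\le\epsilon .
\]
Letting $\epsilon\to0$ gives $L\preceq I$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
The function $\Psi$ has a unique maximizer, denoted $G_\mu$.
\end{lemma}

\begin{proof}
Let $G_0$ and $G_1$ be maximizers, and put $K=G_1-G_0$ and $G_t=G_0+tK$. By concavity, each $G_t$ with $t\in[0,1]$ is a maximizer. So it has distinct sites, and $\Val(G_t)$ is affine in $t$.

Set $g_\epsilon(t)=\Val(G_t+\epsilon I_H)$. As $\epsilon\to0$,
\[
\int_0^1\min(t,1-t)\,(-g_\epsilon''(t))\,dt
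=2g_\epsilon(\tfrac12)-g_\epsilon(0)-g_\epsilon(1)\longrightarrow0 .
\]
Apply Lemma~\ref{lem:concave}, Fatou's lemma and continuity of the conductances. They give $\mathbf e_{ij}^TK\mathbf e_{ij}=0$ for every pair that is adjacent at $t=1/2$.

Write $G_{1/2}=VV^T$, where $V:\R^d\to H$ is injective, and let $L$ be its Laplacian. Since $G_{1/2}\pm K/2\succeq0$, the range of $K$ lies in the range of $V$. Thus $K=VSV^T$ for a symmetric $d\times d$ matrix $S$, and
\[
\inr{v_i-v_j}{S(v_i-v_j)}=0\qquad\text{whenever }w_{ij}>0 .
\]
Put $q_i=\inr{v_i}{Sv_i}$. For adjacent $i,j$, the last identity says that
\begin{equation}\label{eq:q}
q_i-q_j=2\inr{Sv_i}{v_i-v_j}.
\end{equation}
Multiply by $w_{ij}$, sum over $j$, and use $LV=V$. The result is $Lq=2q$. Since $L\preceq I$, it follows that $q=0$.

By \eqref{eq:q}, the vector $Sv_i$ is now orthogonal to every facet normal of $A_i$. Hence $A_i$ is invariant under translation by all multiples of $Sv_i$. The inequalities defining $A_i$ then force $\inr{Sv_i}{v_i-v_l}=0$ for every $l$. These differences span $\R^d$, so $Sv_i=0$. This holds for every $i$, and therefore $K=0$.
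\end{proof}

Lemmas \ref{lem:kkt} and \ref{lem:unique} give the existence and uniqueness of $\Lambda_\mu$. With \eqref{eq:WPsi} they give $\W^1[f]\le\tr G_\mu=\W^1[\Lambda_\mu]$. The equality case of Theorem~\ref{thm:moment} is the next lemma applied to a constant sequence.

\subsection{Convergence of nearly optimal partitions}

\begin{lemma}\label{lem:stable}
Let $f_r\in\mathcal F_{n_r}$, with $n_r\ge k-1$, satisfy $\W^1[f_r]\to\tr G_\mu$. Then $Z(f_r)Z(f_r)^T\to G_\mu$. Moreover, there are copies $\Lambda_r$ of $\Lambda_\mu$ such that $\E|f_r-\Lambda_r|^2\to0$.
\end{lemma}

\begin{proof}
The matrices $G_r=Z(f_r)Z(f_r)^T$ are bounded. By \eqref{eq:WPsi}, every limit point maximizes $\Psi$, so $G_r\to G_\mu$.

Write $Z(f_r)=G_r^{1/2}U_r$, where $U_r:\R^{n_r}\to H$ satisfies $U_rU_r^T=I_H$. Let $\Lambda_r$ be the copy with site matrix $G_\mu^{1/2}U_r$. For this site matrix and $f=f_r$, the left side of \eqref{eq:regret} is
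\[
\tr G_\mu-\tr(G_r^{1/2}G_\mu^{1/2})\longrightarrow0 .
\]
The right side is at least $\E[\Gamma\,(1-\inr{f_r}{\Lambda_r})]$, where $\Gamma$ is the gap between the two largest scores. This gap is positive almost surely, and its law does not depend on $r$. Hence $\E[1-\inr{f_r}{\Lambda_r}]\to0$. Finally, $|f_r-\Lambda_r|^2\le2(1-\inr{f_r}{\Lambda_r})$.
\end{proof}

Suppose that $\Stab_\rho(f_\rho)\ge\alpha-o(\rho)$. Comparing with $\Lambda_\mu$ in \eqref{eq:hermite} gives $\W^1[f_\rho]\to\tr G_\mu$. Lemma~\ref{lem:stable} then proves item 2 of Theorem~\ref{thm:main}.

For item 1, choose $f_\rho$ within $\rho^3$ of optimal. The lemma gives $\W^2[f_\rho]\to\W^2[\Lambda_\mu]$, and so
\[
\alpha\le|\mu|^2+\rho\,\W^1[\Lambda_\mu]+\rho^2\,\W^2[f_\rho]+2\rho^3
=\Stab_\rho(\Lambda_\mu)+o(\rho^2).
\]

Finally, suppose that $n_0(\mu,\rho)<d(\mu)$ along a sequence $\rho\to0$. The lemma would make $G_\mu$ a limit of matrices of rank less than $d(\mu)$, which is impossible. This proves the lower bound in item 3.

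\section{Reduction to $m(\mu)$ dimensions at a fixed correlation}

We add an entropy term, which makes the maximizers smooth. For $\tau>0$, put
\[
J(f)=\frac1{2\rho}\Stab_\rho(f)+\tau\,\E h(f),
\qquad h(q)=-\sum_iq_i\log q_i .
\]
This functional is weakly upper semicontinuous, so it has a maximizer in $\mathcal F_n$.

\begin{theorem}\label{thm:reg}
There is $\rho_0(\mu)>0$ with the following property. If $0<\rho,\tau\le\rho_0$ and $n\ge k-1$, then every maximizer of $J$ in $\mathcal F_n$ depends on at most $m(\mu)$ coordinates, after a rotation.
\end{theorem}

\subsubsection*{Completion of the proof of Theorem~\ref{thm:main}}

A maximizer of $J$ has stability at least $\alpha_n-2\rho\tau\log k$. Theorem~\ref{thm:reg} therefore gives $\alpha_{m(\mu)}\ge\alpha_n-2\rho\tau\log k$. Let $\tau\to0$ with $\rho$ fixed. Since $n\ge k-1$ is arbitrary, $\alpha_{m(\mu)}=\alpha$. \qed

\subsection{Optimality conditions}

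Let $f$ maximize $J$, and put $c=(T_\rho f-\mu)/\rho$. Since $\Stab_\rho$ is convex, $f$ also maximizes $g\mapsto\E\inr{c}{g}+\tau\E h(g)$ on $\mathcal F_n$. By the Gibbs variational principle,
\begin{equation}\label{eq:gibbs}
f_i=\frac{e^{(c_i-a_i)/\tau}}{\sum_je^{(c_j-a_j)/\tau}},
\end{equation}
where $a\in H$ minimizes
\begin{equation}\label{eq:dual}
\tau\,\E\log\sum_je^{(c_j-a_j)/\tau}+\inr{a}{\mu}.
\end{equation}
For fixed $\rho$, the function $c$ is smooth, bounded and Lipschitz. So $f$ is smooth and Lipschitz, and each $f_i$ is bounded away from zero. Define
\[
M(x)=\frac{\operatorname{diag}(f)-ff^T}{\tau}
=\sum_{i<j}\frac{f_if_j}{\tau}\,\mathbf e_{ij}\mathbf e_{ij}^T .
\]
The matrix $\E M$ will play the role of the Laplacian of $f$.

For bounded $\phi:\R^n\to H$ with mean zero, the second derivative of $J(f+t\phi)$ at $t=0$ is nonpositive. That is,
\[
\E\inr{\phi}{T_\rho\phi}\le\rho\tau\,\E\sum_i\phi_i^2/f_i .
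\]
This extends to $\phi\in L^2$ by density. Substituting $\phi=M\psi$ gives
\begin{equation}\label{eq:second}
\E\inr{M\psi}{T_\rho(M\psi)}\le\rho\,\E\inr{\psi}{M\psi}
\qquad\text{if }\psi\in L^2\text{ and }\E[M\psi]=0 .
\end{equation}

For $e\in\R^n$, differentiating \eqref{eq:gibbs} and integrating by parts give
\begin{equation}\label{eq:translate}
\partial_ef=M\,\partial_ec,\qquad
\partial_ec=T_\rho\,\partial_ef,\qquad
\E\,\partial_ef=Z(f)e .
\end{equation}
If $Z(f)e=0$, we may take $\psi=\partial_ec$ in \eqref{eq:second}. Then
\[
\E\inr{\partial_ef}{T_\rho\partial_ef}\le\rho\,\E\inr{\partial_ef}{T_\rho\partial_ef},
\]
so $\partial_ef=0$. Thus $f$ depends on only $\operatorname{rank}Z(f)\le k-1$ coordinates. This is the argument of Heilman and Tarter \cite{HT}. From now on we take $n=k-1$, and it remains to bound the rank.

\subsection{Convergence of the Laplacian}

Consider any sequence of maximizers with $\rho,\tau\to0$. We suppress the index of the sequence, and $C$ denotes constants that do not depend on it.

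The inequality $J(f)\ge J(\Lambda_\mu)$ gives $\W^1[f]\ge\tr G_\mu-\rho-2\tau\log k$. By Lemma~\ref{lem:stable}, we may rotate so that $Z(f)\to V$, where $V$ is the site matrix of a fixed copy of $\Lambda_\mu$ in $\R^{k-1}$. Below, $v_i$, $s_i$, $\Sigma_{ij}$ and $L$ refer to this copy.

For $\rho\le1/2$, the Hermite expansion shows that $c-Z(f)x=T_{1/2}g$ for some $g$ with $\|g\|_2\le4\rho$. The operator $T_{1/2}$ is bounded from $L^2(\gamma)$ to $C^1$ of any ball. Hence $c\to Vx$ in $L^2$ and locally in $C^1$.

It follows that \eqref{eq:dual} converges, uniformly in $a$, to $F(G_\mu,a)+\inr{a}{\mu}$. This limit is coercive and has a unique minimizer on $H$, so the offsets converge. Therefore
\begin{equation}\label{eq:scores}
c_i-a_i\longrightarrow s_i\qquad\text{locally in }C^1 .
\end{equation}

\begin{lemma}\label{lem:local}
For every continuous, compactly supported $\chi$,
\[
\E[\chi M]\longrightarrow
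\sum_{i<j}\frac{\int_{\Sigma_{ij}}\chi\,d\gamma^+}{|v_i-v_j|}\,
\mathbf e_{ij}\mathbf e_{ij}^T .
\]
\end{lemma}

\begin{proof}
Fix $i\ne j$ and put $r=(c_i-a_i-c_j+a_j)/\tau$. Then
\[
\frac{f_if_j}{\tau}=(f_i+f_j)^2\,\frac{e^r}{\tau(1+e^r)^2}.
\]
Integrate along lines parallel to $v_i-v_j$, inside a ball containing the support of $\chi$. By \eqref{eq:scores}, the derivative of $\tau r$ along these lines tends uniformly to $|v_i-v_j|$. So we may use $r$ as the variable of integration.

For fixed $r$, the corresponding point tends to the point $y$ where the line meets $\{s_i=s_j\}$. By Lemma~\ref{lem:ties}, $f_i+f_j\to1_{\Sigma_{ij}}(y)$ there, for almost every line. Since $\int e^r(1+e^r)^{-2}\,dr=1$, dominated convergence gives the claim.
\end{proof}

Fix a continuous compactly supported $\chi:\R^{k-1}\to[0,1]$ that equals $1$ on a large ball. Since $L$ is positive definite on $H$, we may assume that along the sequence
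\begin{equation}\label{eq:chi}
C^{-1}I_H\preceq\E[\chi M]\preceq C\,I_H .
\end{equation}
The next lemma rules out a contribution to $\E M$ from far away.

\begin{lemma}\label{lem:tight}
We have $\E[|x|^2\tr M]\le C$. Consequently $\E M\to L$.
\end{lemma}

\begin{proof}
Fix a unit vector $\theta\in H$ and a coordinate $x_l$. Choose $\beta\in H$ so that $\psi=x_l\theta-\beta$ satisfies $\E[M\psi]=0$. Put $Q=\E\inr{\psi}{M\psi}$.

Keeping only degree one on the left of \eqref{eq:second} gives $\W^1[M\psi]\le Q$. On the other hand,
\[
Q=\E\inr{x_l\theta}{M\psi}\le\W^1[M\psi]^{1/2}.
\]
Hence $Q\le1$. By \eqref{eq:chi},
\[
C^{-1}|\beta|^2\le\E[\chi\inr{\beta}{M\beta}]
\le2Q+2\,\E[\chi\,x_l^2\inr{\theta}{M\theta}]\le C .
\]
Therefore
\[
\E[x_l^2\inr{\theta}{M\theta}]\le2Q+2\,\E\inr{\beta}{M\beta}\le2+C\,\E\tr M .
\]
Sum over $l$ and over an orthonormal basis of $H$. For every $R>0$ we obtain
\[
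\E[|x|^2\tr M]\le C+C\,\E[1_{\{|x|\le R\}}\tr M]+CR^{-2}\,\E[|x|^2\tr M].
\]
The left side is finite because $M$ is bounded. Choose $R$ with $CR^{-2}\le1/2$, and bound the middle term by Lemma~\ref{lem:local}. This proves the first claim.

It follows that $\E[1_{\{|x|>R\}}\tr M]\le CR^{-2}$ for all $R$. Together with Lemma~\ref{lem:local}, this gives $\E M\to L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

If the theorem fails, there is a sequence as above with $\operatorname{rank}Z(f)>m(\mu)$. Then the range of $Z(f)$ contains a unit vector $b=Z(f)e$ orthogonal to the eigenspace of $L$ for the eigenvalue $1$. We need no bound on $|e|$.

The other eigenvalues of $L$ on $H$ lie in $(0,1)$. By Lemma~\ref{lem:tight}, there is therefore $\eta>0$ such that eventually
\begin{equation}\label{eq:gap}
\inr{b}{(\E M)^{-1}b}\ge1+\eta .
\end{equation}

Introduce the seminorm $\|\phi\|_\rho^2=\sum_{j\ge1}\rho^j\W^j[\phi]$, and put $\delta=\|\partial_ef\|_\rho$. By \eqref{eq:translate},
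\[
\E[M\,\partial_ec]=b,\qquad
\E\inr{\partial_ec}{M\,\partial_ec}=\E\inr{\partial_ef}{T_\rho\partial_ef}=1+\delta^2 .
\]
Apply Cauchy--Schwarz, for the form $\E\inr{\cdot}{M\,\cdot}$, to $\partial_ec$ and the constant $(\E M)^{-1}b$. This gives
\[
\inr{b}{(\E M)^{-1}b}\le1+\delta^2 .
\]
To contradict \eqref{eq:gap}, it suffices to prove that $\delta\to0$.

Let $\beta=(\E[\chi M])^{-1}b$, which is bounded by \eqref{eq:chi}. Put $\psi=\partial_ec-\chi\beta$. Then $\E[M\psi]=0$, so \eqref{eq:second} gives
\[
\|M\psi\|_\rho^2\le\rho\,\E\inr{\psi}{M\psi}\le\rho\,(2\delta^2+C).
\]
Let $K_\rho(x,y)$ be the Mehler kernel of $T_\rho$ with respect to $\gamma$. As $\rho\to0$, it tends to $1$ uniformly on compact sets. Hence
\[
\|\chi M\beta\|_\rho^2\le
\sup_{x,y\in\operatorname{supp}\chi}|K_\rho(x,y)-1|\cdot\big(\E|\chi M\beta|\big)^2
\longrightarrow0 .
\]
Since $\partial_ef=M\psi+\chi M\beta$, the triangle inequality gives
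\[
\delta\le\sqrt{\rho\,(2\delta^2+C)}+o(1).
\]
Thus $\delta\to0$, as required. \qed

\appendix

\section{Concavity of the assignment value}\label{app:concave}

We prove Lemma~\ref{lem:concave}. The plan, which is Wang's \cite{Wang}, is to remove the mean of a variation on every interface by a rotation and then apply a variance bound.

\paragraph{A variance bound.}
Condition a standard Gaussian on a convex polyhedron with nonempty interior. The resulting measure satisfies $\operatorname{Var}\psi\le\E|\nabla\psi|^2$ \cite{BL}. In particular,
\begin{equation}\label{eq:BL}
\operatorname{Var}\inr{\theta}{x}\le|\theta|^2 .
\end{equation}

If the polyhedron contains no line, equality forces $\theta=0$. Indeed, equality implies $\E\inr{\theta}{\nabla\psi}=\operatorname{Cov}(\inr{\theta}{x},\psi)$ for all test functions $\psi$, by taking a first variation. Integrate by parts. The boundary measure is singular with respect to the interior measure, so the boundary term must vanish. Thus $\theta$ is orthogonal to every facet normal, and $\theta=0$.

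\paragraph{The second derivative.}
Let $V:\R^{k-1}\to H$ be invertible. Put $G=VV^T$, and let $a$ give the cells measures $\mu$. All conductances are positive, and no interface contains a line.

For $B:\R^{k-1}\to H$ with rows $b_i$, and for $y\in H$, put
\[
g(t)=F\big((V+tB)(V+tB)^T,\ a+ty\big),\qquad
\ell_i(x)=\inr{b_i}{x}-y_i .
\]
Let $\E_{ij}$ be expectation under normalized Gaussian measure on $\Sigma_{ij}$. We claim that
\begin{equation}\label{eq:gpp}
g''(0)=\sum_{i<j}w_{ij}\,\E_{ij}(\ell_i-\ell_j)^2 .
\end{equation}

To see this, note that $g'(t)=\E\,\ell_{I_t(x)}(x)$, where $I_t(x)$ is the winning label. Consider the normal line through a point $x$ of $\{s_i=s_j\}$. On this line the tie moves a distance
\[
|t|\,|\ell_i(x)-\ell_j(x)|/|v_i-v_j|+o(t),
\]
and this distance is uniformly $O(|t|(1+|x|))$. By Lemma~\ref{lem:ties}, for almost every $x$ and small $t$, the swept segment changes label between $i$ and $j$ exactly when $x\in\Sigma_{ij}$. On that segment the integrand changes by $\operatorname{sign}(t)|\ell_i-\ell_j|$. Dominated convergence gives \eqref{eq:gpp}.

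The function $F$ is a convolution with a nondegenerate Gaussian on $H$, so it is smooth. Taking $B=0$ in \eqref{eq:gpp} gives $\nabla_a^2F=L$, and the heat equation gives $\nabla_GF=L/2$. By the implicit function theorem, $\Val$ is smooth with gradient $L/2$.

Now $\Val((V+tB)(V+tB)^T)\le g(t)+\inr{a+ty}{\mu}$, with equality at $t=0$. With $K=BV^T+VB^T$, comparison of second derivatives gives
\begin{equation}\label{eq:compare}
D^2\Val(G)[K,K]+\sum_{i<j}w_{ij}|b_i-b_j|^2
\le\sum_{i<j}w_{ij}\,\E_{ij}(\ell_i-\ell_j)^2 .
\end{equation}

\paragraph{Removing the means.}
Take $B=VA$ with $A$ antisymmetric, and consider the linear map
\[
(A,y)\longmapsto\big(\E_{ij}[\ell_i-\ell_j]\big)_{i<j}.
\]
Its domain has dimension $\binom{k-1}2+(k-1)=\binom k2$, the same as its target.

Let $(A,y)$ lie in its kernel. Here $K=0$, so the chain rule gives
\[
g''(0)=\inr{y}{Ly}+\sum_{i<j}w_{ij}|b_i-b_j|^2 .
\]
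Also each $b_i-b_j$ is tangent to $\Sigma_{ij}$. Comparing with \eqref{eq:gpp} and the strict form of \eqref{eq:BL} gives $y=0$ and $b_i=b_j$ for all $i,j$. Hence $A=0$, and the map is bijective.

Given a symmetric $K$, start with $B=\frac12K(V^T)^{-1}$. We can now add a suitable $VA$ and choose $y$ so that all the means $\E_{ij}[\ell_i-\ell_j]$ vanish. This does not change $K$. Applying \eqref{eq:BL} within the hyperplane of $\Sigma_{ij}$ gives
\[
\E_{ij}(\ell_i-\ell_j)^2\le|b_i-b_j|^2
-\frac{\inr{b_i-b_j}{v_i-v_j}^2}{|v_i-v_j|^2}.
\]
Since $2\inr{b_i-b_j}{v_i-v_j}=\mathbf e_{ij}^TK\mathbf e_{ij}$, the Hessian bound follows from \eqref{eq:compare}.

\paragraph{Singular Gram matrices.}
Concavity extends to the closed cone by continuity. Together with $\Val(G)=\tr(LG)$, it gives \eqref{eq:tangent} when $G$ is nonsingular on $H$.

In general, perturb the sites in additional coordinates so that $G$ becomes $G+\epsilon I_H$, and keep the offsets. Apply \eqref{eq:tangent} with the measures of the perturbed partition. Then let $\epsilon\to0$, using Lemma~\ref{lem:ties} and the continuity of $\Val$ in $\mu$. \qed

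\section{Construction of low-dimensional examples}\label{app:examples}

We prove Theorem~\ref{thm:examples}. Realize $\Lambda_\mu$ in $\R^{d(\mu)}$, and put $u=\max_is_i$. The sites span this space and sum to zero, so $u$ grows at least linearly.

\begin{lemma}\label{lem:tiny}
Suppose that $d(\mu)=m(\mu)=d\ge2$, that no site is zero, and that $u$ has a unique minimizer $\xi$. Put $\mu^p=((1-p)\mu,\,p)$. Then $d(\mu^p)=m(\mu^p)=d$ for all small $p>0$.

Moreover, in suitable coordinates on $\R^d$, the following hold as $p\to0$. The first $k$ sites tend to those of $\Lambda_\mu$. The last site divided by $p$ tends to $\xi$. All minimizers of the new maximum score tend to $\xi$.
\end{lemma}

\begin{proof}
The competitor $((1-p)\Lambda_\mu,\,p)$ shows that $\W^1[\Lambda_{\mu^p}]\ge(1-p)^2\tr G_\mu$. Share the last cell of $\Lambda_{\mu^p}$ among the other labels, with constant weights $\mu$. The resulting function has mean $\mu$, and its first moments differ from the first $k$ sites by $o(1)$. By Lemma~\ref{lem:stable}, we may realize the sites of $\Lambda_{\mu^p}$ in $\R^k$ so that they tend to $(v_1,\dots,v_k,0)$.

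Normalize the first $k$ offsets to have sum zero. They are bounded, because the first $k$ cells have measure bounded below. Any limit of them gives cells of measures at least $\mu_i$, hence exactly $\mu_i$. So they converge to the offsets of $\Lambda_\mu$. Since the measure of the last cell tends to zero,
\[
\limsup_{p\to0}(-a_{k+1})\le\min u .
\]

Next, $w_{i,k+1}\to0$ for every $i\le k$. To check this, pass to a subsequence along which $-a_{k+1}\to\lambda\in[-\infty,\min u]$, and recall that $v_i\ne0$. If $\lambda=-\infty$, the tie hyperplane escapes to infinity. Otherwise it converges to a hyperplane, and every limit point of the interfaces lies in $\{u\le\lambda\}\subseteq\{\xi\}\times\R^{k-d}$. This set has codimension at least two, so dominated convergence applies.

Adding a score can only shrink the other interfaces. By Lemma~\ref{lem:ties}, the new Laplacian is therefore at most $(L\oplus0)+o(1)I$. Hence $m(\mu^p)\le d$ for small $p$. Convergence of the sites gives $d(\mu^p)\ge d$, so both numbers equal $d$.

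We may now realize the converging sites in $\R^d$. There the maximum of the first $k$ scores grows linearly, uniformly in $p$. The bound on $-a_{k+1}$ shows that the last cell shrinks to $\xi$. So its barycenter, which is the last site divided by $p$, tends to $\xi$. The new maximum score converges to $u$ locally uniformly, so its minimizers also tend to $\xi$.
\end{proof}

By uniqueness, $G_\mu$ is continuous in $\mu$, and hence so is the Laplacian of $\Lambda_\mu$. Thus $d$ is lower semicontinuous and $m$ is upper semicontinuous. Since $d\le m$, each set $\{\mu:d(\mu)=m(\mu)=j\}$ is open. By Theorem~\ref{thm:main}, it remains to find one point in each of the three sets.

For $j=k-1$, take equal measures. For $j=k-2$, apply Lemma~\ref{lem:tiny} to the standard simplex partition with $k-1\ge3$ cells.

For $j=2$, call $\mu$ \emph{good} if the following conditions hold.
\begin{itemize}
\item We have $d(\mu)=m(\mu)=2$.
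\item No site is zero, and no two sites point in opposite directions.
\item The minimizer $\xi$ of $u$ is nonzero, and no site points opposite to $\xi$.
\end{itemize}
The first two conditions imply that the minimizer is unique. Indeed, at an interior point of a segment of minimizers, the active sites would be orthogonal to the segment and would have $0$ in their convex hull. In the plane this requires a zero site or two opposite sites.

By Lemma~\ref{lem:tiny}, if $\mu$ is good then $\mu^p$ is good for all small $p$. So it suffices to find a good $\mu$ with three parts.

Take three rays from $(t,0)$, in the directions $(-1,0)$ and $(1,\pm1)/\sqrt2$. The balance law of Corollary~\ref{cor:three} reads
\[
\varphi(0)\,\Phi(t)=\sqrt2\,\varphi(t/\sqrt2)\,\Phi(-t/\sqrt2).
\]
The left side is smaller at $t=0$ and larger for large $t$, so there is a solution $t>0$. The resulting partition is extremal. Its sites are a common positive multiple of $(2,0)$, $(-1,3)$ and $(-1,-3)$, and $\xi=(t,0)$. Its vector of measures is therefore good. \qed

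\end{document}
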